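\documentclass[aps,groupedaddress]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Nonlinear waves on arbitrary networks with excitable nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Excitable units that rest in isolation can sustain waves once they are connected. Wang and Lan described this with the phase model $\dot x_i=\omega-\epsilon\sin x_i+d\sin(\Delta^2x_i)$. They constructed its regular waves on a circle by a perturbation expansion, which does not reach the excitable regime $\epsilon>\omega$. We treat every connected network and every $\omega$. The region of attractive coupling splits into cells, which are counted by spanning trees and carry a curvature $\beta$. If $80\epsilon\le d(1-|\sin\beta|)$, a cell is either pinned or contains exactly one wave, which is stable and attracts an explicit region. The condition involves neither the size, the degrees nor the spectrum of the network, and it is optimal up to the constant. A condition of the same kind works for every smooth periodic coupling. On circles $\epsilon\le2d/9$ suffices for the regular waves. The drive needed to sustain all of them, on circles of all sizes, is $\epsilon^2/8d$ to leading order.
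\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A pulse can circulate indefinitely in a ring of excitable tissue, although no part of the tissue oscillates by itself~\cite{CGK}. Similar activity appears on complex networks, where simulations show a loop acting as a source for the remaining nodes~\cite{Qian}. One would like to know how many stable waves a given network carries, how strongly the nodes must be driven to sustain them, and which initial states lead to them.

Wang and Lan~\cite{WL} proposed a phase model in which these questions can be studied analytically. Their main result concerns a circle of fixed size and a fixed drive $\omega\ne0$. It states that regular waves, in which neighbors fire at equal time intervals, exist and are stable when the amplitude $\epsilon$ of the local nonlinearity is sufficiently small. No bound on $\epsilon$ is given. The nodes are excitable only for $\epsilon>|\omega|$, and there the evidence is numerical. Existence conditions, basins of attraction and networks other than the circle are listed as open problems.

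The closest rigorous theory is that of the over-damped Frenkel-Kontorova chain. Following Middleton~\cite{Mid}, Baesens and MacKay~\cite{BM} proved that a tilted chain without equilibria has a globally attracting periodic sliding state. Extensions are given in Refs.~\cite{Qin,Sli,BMQZ}. This theory rests on a convex interaction, which makes the flow order preserving. A periodic coupling preserves order only in a part of phase space, and a solution can leave that part by a phase slip. In disordered charge density waves, such slips are expected in every sufficiently large system~\cite{Cop}.

For Kuramoto networks the corresponding parts of phase space are the winding cells. A cell contains at most one locked state with small phase differences, but it may contain none~\cite{DCJ,JHSB,DB}. On a ring of identical uniform oscillators, a maximum principle shows that the cells are invariant; see Ref.~\cite{Gro} for a recent account. That argument applies to the present model only at $\epsilon=0$.

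Our main step is an estimate that excludes phase slips for $\epsilon>0$, uniformly over all networks and all drives. With it the order-preserving theory becomes applicable, and we obtain existence, uniqueness, stability and explicit domains of attraction for the waves. On circles we also bound the threshold drive, uniformly in the size and the wavenumber and with the sharp leading constant. For the standard chain at a fixed rational spacing, the order of the corresponding threshold was studied by Zhou and Levi~\cite{ZL}.

Section~\ref{sec:model} introduces the model. In section~\ref{sec:patt} we classify the patterns and prove the main theorem. Section~\ref{sec:circle} treats circles, and section~\ref{sec:sum} gives a summary. The order-preserving argument and two calculations are placed in the appendices.

\section{The model}
\label{sec:model}

Let $G$ be a connected undirected graph with $n\ge3$ nodes and $a_{ij}$ edges between nodes $i$ and $j$. Its Laplacian, written $\Delta^2$ in Ref.~\cite{WL}, is
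\[
(Lx)_i=\sum_j a_{ij}(x_j-x_i).
\]
The model of Wang and Lan is
\begin{equation}
\dot x_i=\omega-\epsilon\sin x_i+d\sin\big((Lx)_i\big),\qquad \epsilon\ge0,\quad d>0 .
\label{eq:sine}
\end{equation}
We also consider its general form
\begin{equation}
\dot x_i=\omega-\epsilon g(x_i)+h\big((Lx)_i\big).
\label{eq:gen}
\end{equation}
Here $g$ and $h$ are $2\pi$-periodic $C^1$ functions, $h$ is not constant, and $g$ is normalized so that $|g|,|g'|\le1$. Both equations define flows on the torus $(\mathbb R/2\pi\mathbb Z)^n$. A \emph{wave} is a nonconstant periodic orbit of this flow.

Fix a maximal open interval $J=(j_-,j_+)$ on which $h'>0$. Its length is less than $2\pi$, and
\begin{equation}
h'(j_-)=h'(j_+)=0 .
\label{eq:flat}
\end{equation}
For Eq.~(\ref{eq:sine}) we take $J=(-\pi/2,\pi/2)$. We write $\one=(1,\dots,1)$. Inequalities between vectors are componentwise, and $x\ll y$ means that $x_i<y_i$ for every $i$.

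\section{Spatiotemporal patterns on a network}
\label{sec:patt}

\subsection{General solutions}

Consider the states for which every $(Lx)_i$ lies in $J$ modulo $2\pi$. For a lift $x\in\mathbb R^n$ of such a state there is a unique $m\in\mathbb Z^n$ with
\begin{equation}
u=Lx+2\pi m\in J^n .
\label{eq:u}
\end{equation}
For fixed $m$ this condition defines a convex set, whose image in the torus we call a \emph{cell}. A change of lift changes $m$ by an element of $L\mathbb Z^n$. Cells are therefore labeled by classes in $\mathbb Z^n/L\mathbb Z^n$, and different classes give disjoint cells.

The mean of the $u_i$ is constant on a cell. We call it the \emph{curvature},
\[
\beta=\frac{2\pi p}{n},\qquad p=\sum_i m_i .
\]
A nonempty cell has $\beta\in J$. Conversely, the range of $L$ is $\one^\perp$, so for $\beta\in J$ the cell contains a state $\theta$ with
\[
L\theta+2\pi m=\beta\one .
\]
This state is unique up to a common phase. At $\epsilon=0$ it generates the wave $x=\theta+(\omega+h(\beta))t\one$.

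The classes with $p=0$ form the critical group of $G$. By Kirchhoff's theorem its order is the number $\tau(G)$ of spanning trees~\cite{Biggs}. (Its connection with circle-valued harmonic functions is known; see, e.g., Ref.~\cite{Shk}.) Hence \emph{there are exactly $\tau(G)$ cells for each integer $p$ with $2\pi p/n\in J$}. A circle has $\tau(G)=n$. Its cells with $\beta=0$ contain the regular waves of Ref.~\cite{WL}, and the other cells contain the special waves.

At $\epsilon=0$ the cells account for all linearly stable locked solutions.

\begin{proposition}
\label{prop}
For Eq.~(\ref{eq:sine}) with $\epsilon=0$, a solution $x(0)+\Omega t\one$ is linearly asymptotically stable, up to a common phase, if and only if it lies in a cell. It is exponentially unstable if $\cos(Lx)_i<0$ for some $i$.
\end{proposition}

\begin{proof}
The numbers $\sin(Lx)_i$ are all equal, so $C_i=\cos(Lx)_i=\pm C$ with one $C\ge0$. A perturbation $y\in\one^\perp$ of $Lx$ obeys $\dot y=dL\,\mathrm{diag}(C_i)\,y$. This operator is self-adjoint for the scalar product $y\cdot(-L)^{-1}y'$ on $\one^\perp$, and its quadratic form is $-d\sum_iC_iy_i^2$. The form is negative definite if all $C_i>0$, and it vanishes if $C=0$. If $C_1<0$, its value at $y=(n-1,-1,\dots,-1)$ is at least $dC(n-1)(n-2)>0$.
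\end{proof}

This decides the mixed solutions whose stability was left open in Appendix~A of Ref.~\cite{WL}. On a circle it is equivalent to the known criterion for the Kuramoto ring~\cite{DCJ}.

\subsection{The universality of nonlinear waves}

We now let $\epsilon>0$. Fix an interval $I=[c_-,c_+]\subset J$, which may be a single point. With $c=c_+$, define
\[
\delta=h(j_+)-h(c),\qquad B(u)=h(u)-h(c)-h'(u)(u-c),
\]
and, for $0\le z\le\delta$,
\[
b(z)=\max\Big\{0,\ \min\{B(u):\ c\le u\le j_+,\ h(u)\ge h(c)+z\}\Big\}.
\]
The function $b$ is continuous and nondecreasing. It has $b(0)=0$, and Eq.~(\ref{eq:flat}) gives $b(\delta)=\delta$. Its mean $\mu_+=\delta^{-1}\int_0^\delta b$ therefore lies in $(0,\delta]$. Let $\mu_-$ be the same quantity for the function $-h(-u)$, the interval $-J$ and the point $-c_-$. Put
\begin{equation}
\epsilon_*=\frac{\min(\mu_+,\mu_-)}{2\pi+4}>0 .
\label{eq:eps}
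\end{equation}
This number depends only on $h$ and $I$.

\begin{theorem}
\label{thm:main}
Consider Eq.~(\ref{eq:gen}) with $\epsilon<\epsilon_*$ on any connected network, and take any cell with $\beta\in I$. There are thresholds $\omega_-\le\omega_+$, both within $\epsilon$ of $-h(\beta)$, with the following properties.
\begin{enumerate}
\item[(a)] For every $\omega$, a solution that starts in the cell with all $u_i\in I$ stays in a compact subset of the cell.
\item[(b)] If $\omega_-\le\omega\le\omega_+$, the cell contains no wave, and the solutions in (a) approach the set of equilibria.
\item[(c)] For every other $\omega$, the cell contains exactly one wave and no equilibrium. The wave is exponentially orbitally stable and attracts all the solutions in (a). Each node turns monotonically once per period, and the signed frequency satisfies $|\Omega-\omega-h(\beta)|\le\epsilon$.
\end{enumerate}
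For Eq.~(\ref{eq:sine}) and $I=[-c,c]$, the hypothesis holds whenever
\begin{equation}
80\,\epsilon\le d\,(1-\sin c).
\label{eq:80}
\end{equation}
\end{theorem}

For example, if $\epsilon\le d/160$, the theorem determines the fate of every state with $|(Lx)_i|\le\pi/6$ modulo $2\pi$, on every network.

The proof uses an auxiliary system. Take an interval $[\ell_-,\ell_+]\subset J$ containing $\beta$. Let $\tilde h$ equal $h$ on this interval and continue along the tangent lines outside it. The \emph{extended system} on $\mathbb R^n$ is
\begin{equation}
\dot x_i=\omega-\epsilon g(x_i)+\tilde h(u_i),\qquad u=Lx+2\pi m .
\label{eq:ext}
\end{equation}
Its Jacobian is irreducible and has nonnegative off-diagonal entries. The comparison principle therefore holds for sub- and supersolutions. Moreover, distinct solutions with $x(0)\le y(0)$ satisfy $x(t)\ll y(t)$ for $t>0$~\cite{Smith}. The flow also commutes with adding $2\pi\one$.

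\begin{lemma}
\label{lem:mono}
For any $\epsilon\ge0$, the vector $u(t)$, $t\ge0$, is bounded along each solution of Eq.~(\ref{eq:ext}). There are $\omega_-\le\omega_+$ within $\epsilon$ of $-h(\beta)$ for which the following holds. If $\omega\in[\omega_-,\omega_+]$, every solution is bounded and approaches the set of equilibria. If $\pm(\omega-\omega_\pm)>0$, there is an exponentially orbitally stable solution with
\[
X(t+T)=X(t)\pm2\pi\one,\qquad \pm\dot X\gg0,\qquad |\pm2\pi/T-\omega-h(\beta)|\le\epsilon ,
\]
and every solution converges to a time translate of it.
\end{lemma}

This is the alternative of Middleton and of Baesens and MacKay. Since Eq.~(\ref{eq:ext}) is not a gradient chain, we include a proof in Appendix~\ref{app:stab}. The new ingredient is the next lemma, which shows that the solutions never reach the region where $\tilde h$ differs from $h$.

\begin{lemma}
\label{lem:conf}
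If $\epsilon<\epsilon_*$, there is an interval $[\ell_-,\ell_+]\subset J$, depending only on $h$, $I$ and $\epsilon$, with the following property. Every solution of Eq.~(\ref{eq:ext}) with $u(0)\in I^n$ satisfies $\ell_-<u_i(t)<\ell_+$ for all $i$ and all $t\ge0$.
\end{lemma}

The idea is that periodicity limits the phase a node can gain, while the flattening of $h$ near $j_+$ turns this limit into a bound on its speed. The second effect is akin to the regularizing effect of B\'enilan and Crandall~\cite{BC}. We capture it by doubling the time variable, a device from the theory of viscosity solutions~\cite{CIL}.

\begin{proof}
Write $c=c_+$. By Eq.~(\ref{eq:eps}) and $b\le\delta$, we have $2\epsilon<\delta$ and
\[
\int_0^{\delta-2\epsilon}b\ \ge\ \delta(\mu_+-2\epsilon)>(2\pi+2)\epsilon\delta .
\]
We can therefore choose $\ell_+\in(c,j_+)$ so that $z_1=h(\ell_+)-h(c)-2\epsilon$ is positive and $\int_0^{z_1}b>(2\pi+2)\epsilon z_1$. Choose $\ell_-$ in the same way after the reflection $x\to-x$. By this reflection it suffices to prove the upper bound.

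Put $\Phi(z)=0$ for $z\le0$, and for $z>0$ put
\[
\Phi(z)=\int_0^z\max\{0,\ b(\min(z',z_1))-2\epsilon\}\,dz' .
\]
This function is $C^1$, convex and nondecreasing, and $\Phi(z_1)>2\pi\epsilon z_1$. By convexity,
\begin{equation}
\Phi(z)>2\pi\epsilon z\qquad\text{for all } z\ge z_1 .
\label{eq:Phi}
\end{equation}

Let $v=\dot x$ and $V=\omega+\epsilon+h(c)$. The equation of motion gives
\begin{equation}
v_i-V\le\tilde h(u_i)-h(c)\le v_i-V+2\epsilon .
\label{eq:vu}
\end{equation}
The number $z_*=\sup_{i,\,t\ge0}(v_i(t)-V)$ is finite by Lemma~\ref{lem:mono}. By Eq.~(\ref{eq:vu}) it is enough to show that $z_*<z_1$, so we may assume $z_*>0$.

\emph{Step 1: the gain in phase.} The function $x(0)+Vt\one$ is a supersolution, so
\begin{equation}
x(s)\le x(0)+Vs\one\qquad(s\ge0).
\label{eq:super}
\end{equation}
If $V\le0$, comparison gives $x(t+s)\le x(t)$, and hence $v\le0$. In particular $z_*>0$ excludes $V=0$. Define
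\[
S=\frac{2\pi}{|V|},\qquad
M=\begin{cases}V+z_*,&V>0,\\ |V|,&V<0,\end{cases}\qquad
y_i(t,s)=x_i(t+s)-x_i(t)-Vs .
\]
In both cases $|v_i|\le M$ whenever $v_i\ge V$.

Since $VS=\pm2\pi$, Eq.~(\ref{eq:super}) and comparison give $x(t+S)\le x(t)+VS\one$ for all $t\ge0$. Thus $y_i(t,s+S)\le y_i(t,s)$, and the maximum of $y_i$ over $s\ge0$ is attained in $[0,S]$. On that interval $y_i\le z_*s$. If $V>0$, we also have $x(s)\le x(0)+2\pi\one$ there, so comparison gives $y_i\le2\pi-Vs$. For either sign of $V$ it follows that
\begin{equation}
y_i(t,s)\le\frac{2\pi z_*}{M}\qquad(t,s\ge0).
\label{eq:gain}
\end{equation}

\emph{Step 2: the maximum principle.} Fix $\kappa>\epsilon M$ and $t_1>0$. The function
\[
Q_i(t,s)=\Phi(v_i(t)-V)+\kappa\,y_i(t,s)
\]
attains a maximum over all nodes $i$, all $t\in[0,t_1]$ and all $s\ge0$. At a maximum point write $z=v_i(t)-V$ and $w=u_i(t)$. We claim that $\Phi(z)=0$.

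Suppose not. Then $z>0$ and $\Phi'(z)>0$. Since $v(0)\le V\one$, we have $t>0$. Since $\partial_sy_i(t,0)=z>0$, we have $s>0$. Maximality in $s$ then gives $v_i(t+s)=V$, and Eq.~(\ref{eq:vu}) yields $u_i(t+s)\ge c$.

Maximality in $t$ gives $\partial_tQ_i\ge0$, that is,
\[
\Phi'(z)\,\dot v_i(t)\ge\kappa z .
\]
Maximality in $i$ gives $(LQ)_i\le0$. Because $\Phi$ is convex, this implies
\[
\Phi'(z)\,(Lv(t))_i\le\kappa\big(u_i(t)-u_i(t+s)\big)\le\kappa(w-c).
\]
Differentiation of Eq.~(\ref{eq:ext}) gives $\dot v_i=-\epsilon g'(x_i)v_i+\tilde h'(u_i)(Lv)_i$. Combining the three relations, we get
\begin{equation}
\kappa\big[z-\tilde h'(w)(w-c)\big]\le\epsilon M\,\Phi'(z).
\label{eq:key}
\end{equation}

Let $\bar w=\min(w,\ell_+)$. By Eq.~(\ref{eq:vu}), $\bar w>c$ and $h(\bar w)\ge h(c)+\min(z,z_1)$. Since $\tilde h$ is affine beyond $\ell_+$,
\[
\tilde h(w)-h(c)-\tilde h'(w)(w-c)=B(\bar w).
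\]
Using Eq.~(\ref{eq:vu}) again, and then $\Phi'(z)>0$ and the definition of $b$, we find
\[
z-\tilde h'(w)(w-c)\ \ge\ B(\bar w)-2\epsilon\ \ge\ \Phi'(z).
\]
Eq.~(\ref{eq:key}) now gives $\kappa\le\epsilon M$. This contradiction proves the claim.

\emph{Step 3: conclusion.} By the claim and Eq.~(\ref{eq:gain}), $Q\le2\pi\kappa z_*/M$. Setting $s=0$ gives the same bound for $\Phi(v_i(t)-V)$. Let $t_1\to\infty$ and $\kappa\downarrow\epsilon M$. Then $\Phi(z_*)\le2\pi\epsilon z_*$, and Eq.~(\ref{eq:Phi}) forces $z_*<z_1$.
\end{proof}

The estimate uses no quantitative property of $L$, which is why the bound is the same on all networks.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The solutions in Lemma~\ref{lem:conf} also solve Eq.~(\ref{eq:gen}), which proves (a). They remain solutions of Eq.~(\ref{eq:ext}) when $[\ell_-,\ell_+]$ is enlarged within $J$. The solution starting at $\theta$ determines which case of Lemma~\ref{lem:mono} occurs, so such an enlargement does not change $\omega_\pm$. The equilibria or the wave which this solution approaches lie in the cell.

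Any other wave or equilibrium in the cell is compact, so it solves Eq.~(\ref{eq:ext}) for a sufficiently large interval. Lemma~\ref{lem:mono}, applied with that interval, gives (b) and (c). Condition~(\ref{eq:80}) is verified in Appendix~\ref{app:const}.
\end{proof}

We can now count self-sustained waves in the excitable regime.

\begin{corollary}
For Eq.~(\ref{eq:sine}) with $0<\epsilon\le d/80$, there is $\omega_0<\epsilon$, depending on $G$, $\epsilon$ and $d$, with the following property. For $\omega_0<\omega\le\epsilon$ the cells with $\beta=0$ contain exactly $\tau(G)-1$ waves, and all of them are stable. For $\omega>\epsilon$ they contain exactly $\tau(G)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $c=0$. Each of these cells has $\omega_+\le\epsilon$. The cell of the uniform state contains an equilibrium for all $|\omega|\le\epsilon$. At $\omega=\epsilon$, an equilibrium in any of these cells has $d\sin u_i=\epsilon(\sin x_i-1)\le0$ and $\sum_iu_i=0$. Hence $u=0$ and $\sin x_i=1$, so it is uniform. All the other cells therefore have $\omega_+<\epsilon$.
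\end{proof}

Thus an excitable tree carries no wave with $\beta=0$. A loop of $N$ nodes, with any trees attached, carries $N-1$ when $\omega$ is just below $\epsilon$. This gives a precise form to the role of loops observed in Refs.~\cite{Qian,WL}.

\subsection{Stable waves with $\beta\neq0$}

Taking $c=|\beta|$ in Eq.~(\ref{eq:80}), we see that every special wave exists and is stable when
\[
80\epsilon\le d(1-|\sin\beta|),\qquad |\omega+d\sin\beta|>\epsilon .
\]
In Ref.~\cite{WL} it is concluded from simulations that no stable special wave exists for $\epsilon>\omega$. This is not true in general. The circle with $n=12$, $p=1$ and $0\le\omega<\epsilon\le d/160$ is a counterexample.

The pairwise synchronization seen in those simulations is exact. Suppose that an automorphism of $G$ preserves a cell and fixes a node. By uniqueness it acts on the wave in that cell as a time shift. The fixed node turns monotonically once per period, so the shift is a multiple of the period. Nodes exchanged by the automorphism therefore have equal phases at all times. This argument needs only Lemma~\ref{lem:mono}, so it applies to a wave in a cell for any $\epsilon$.

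Finally, condition~(\ref{eq:80}) is optimal up to the constant. Fix $\beta\in[\pi/3,\pi/2)$ with $\beta/\pi$ rational, any $\omega$, and any $\epsilon>d(1-\sin\beta)$. Let $G$ be a star with center $0$ and $N$ leaves, where $(N+1)\beta\in2\pi\mathbb Z$. It has a single cell of curvature $\beta$.

On a wave in this cell all leaves coincide, as just shown. With $\psi=x_0-x_{\rm leaf}$ we have $u_{\rm leaf}=\psi$ and $u_0=\beta-N(\psi-\beta)$. Hence $|\psi-\beta|<\pi/N$. On the other hand,
\[
\dot\psi\le d(1-\sin\psi)-2\epsilon\sin(\psi/2)\cos(x_0-\psi/2),
\]
and the right side is negative at $(x_0,\psi)=(\beta/2,\beta)$. The center passes through $\beta/2$ with speed at most $|\omega|+\epsilon+d$. During the passage $\psi$ drops by an amount that stays bounded away from zero as $N\to\infty$. For large $N$ the cell therefore contains no wave. So the factor $1-\sin c$ in Eq.~(\ref{eq:80}) is necessary, and $80$ cannot be replaced by a number below $1$.

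\section{Regular waves and circulating pulses on a circle}
\label{sec:circle}

On a circle, the cell with $\beta=0$ and wavenumber $k$ is described by
\[
x_{i+n}=x_i+2\pi k,\qquad \eta_i=x_{i+1}-x_i,\qquad u_i=\eta_i-\eta_{i-1}\in J,
\]
and it has $\theta_i=2\pi ki/n$. The shift $i\to i+1$ preserves this cell. By Lemma~\ref{lem:mono}, a wave in it satisfies $x_{i+1}(t)=x_i(t+t_0)$ for some $t_0$. Going once around the circle gives $n\Omega t_0=2\pi k$, so
\begin{equation}
x_i(t)=Y(\Omega t+2\pi ki/n),\qquad Y(\varphi+2\pi)=Y(\varphi)+2\pi .
\label{eq:reg}
\end{equation}
Equal time separation is thus exact for every wave in these cells, whatever $g$, $h$ and $\epsilon$ are. In particular, unequally spaced circulating pulses that stay in a compact part of such a cell can only be a transient.

The symmetry of the circle also allows much better constants.

\begin{theorem}
\label{thm:circle}
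Consider Eq.~(\ref{eq:sine}) on a circle, with $0<\epsilon\le2d/9$ and $1\le k\le n-1$. There is $\omega_c\ge0$ such that the cell of wavenumber $k$ contains a wave if and only if $|\omega|>\omega_c$. The wave is unique, has the form (\ref{eq:reg}), is exponentially orbitally stable, and attracts the states $\theta+a\one$ for all $a$. For all $n$ and $k$,
\begin{equation}
\omega_c\le\frac{\epsilon^2}{8d}+\frac{2\epsilon^3}{5d^2}<\frac{\epsilon}{18}.
\label{eq:thr}
\end{equation}
Moreover, $\omega_c\ge\epsilon^2/8d$ if $k=n/2$, and $\omega_c=0$ if $k=n/3$ or $k=2n/3$.
\end{theorem}

Every regular wave therefore exists throughout the excitable range $\epsilon/18\le\omega<\epsilon$. This includes the single pulse, $k=1$, on an arbitrarily long circle.

\begin{proof}
By reflection we may assume $k/n\le1/2$. Since $\sin(\pi/14)>0.2225>2/9$, there is $\gamma\in(0,\pi/14)$ with $d\sin\gamma>\epsilon$. Let $x$ solve Eq.~(\ref{eq:ext}) with $x(0)=\theta+a\one$ and $\ell_\pm=\pm\ell$, where $\ell\in[\gamma,\pi/2)$ is fixed below. We propagate a modulus of continuity, in the manner of Ref.~\cite{KNV}.

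Let $P/N\ge k/n$ be a fraction. We claim that for all $i$ and all $t\ge0$,
\begin{equation}
x_{i+j}-x_i\le\phi(j):=\frac{2\pi Pj}{N}+\frac\gamma2\,j(N-j),\qquad 0\le j\le N .
\label{eq:mod}
\end{equation}
For $j=0$ this is trivial. For $j=N$ it follows by comparing the two solutions $x_{i+N}-2\pi P$ and $x_i$. For $0<j<N$ it is strict at $t=0$.

Suppose that equality first occurs at some time, for a pair $(i,j)$ with $0<j<N$. The second difference of $\phi$ is $-\gamma$. The inequalities for the pairs $(i,j\pm1)$ therefore give $u_{i+j}\le-\gamma$, and those for $(i\mp1,j\pm1)$ give $u_i\ge\gamma$. Then $\dot x_{i+j}-\dot x_i\le2\epsilon-2d\sin\gamma<0$, which is impossible at a first contact. This proves Eq.~(\ref{eq:mod}).

Taking $j=1$ gives $\eta_i\le2\pi P/N+\gamma(N-1)/2$. In the same way, $P/N\le k/n$ gives $\eta_i\ge2\pi P/N-\gamma(N-1)/2$. Four cases cover all wavenumbers:
\[
\begin{array}{c|c|c}
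k/n & \text{interval containing all }\eta_i(t) & \text{length less than}\\ \hline
{[0,1/7]} & [0,\ 2\pi/7+3\gamma] & \pi/2\\
{[1/7,1/5]} & [2\pi/7-3\gamma,\ 2\pi/5+2\gamma] & 33\pi/70\\
{[1/5,1/3]} & [2\pi/5-2\gamma,\ 2\pi/3+\gamma] & 101\pi/210\\
{[1/3,1/2]} & [2\pi/3-\gamma,\ \pi+\gamma/2] & 37\pi/84
\end{array}
\]
Let $\ell<\pi/2$ be the largest of the four lengths. Then $|u_i(t)|\le\ell$ for every $\omega$, so $x$ solves Eq.~(\ref{eq:sine}).

The proof of Theorem~\ref{thm:main} now applies, with this bound in place of Lemma~\ref{lem:conf}. The map $x_i\to-x_{-i}$ preserves the cell and reverses $\omega$. Hence $\omega_+=-\omega_-$, and we call this number $\omega_c$. The estimates of $\omega_c$ are proved in Appendix~\ref{app:thr}.
\end{proof}

\section{Summary}
\label{sec:sum}

The regular waves of Wang and Lan belong to a family of waves that exists on every connected network. Its members are labeled by a curvature and by one of $\tau(G)$ integer classes. A single bound on $\epsilon$, independent of the network and of the drive, prevents phase slips. It leaves each cell either pinned or with one stable wave. On circles, the drive needed for all the regular waves is $\epsilon^2/8d$ to leading order, far below the value $\epsilon$ at which an isolated node starts to oscillate.

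Several questions remain. We do not claim that the constants $80$ and $2/9$ are the best possible, and our existence results do not reach the value $\epsilon=d$ used in many simulations of Ref.~\cite{WL}. For $\epsilon>0$ we have not classified attractors outside the cells. It would also be useful to know how $\omega_\pm$ depend on the trees attached to a loop.

\appendix

\section{Stability of solutions of the extended system}
\label{app:stab}

We prove Lemma~\ref{lem:mono}. The use of order and recurrence follows Refs.~\cite{Mid,BM}. Denote the flow by $F_t$.

\emph{Bounded differences.} Let $a_0=\min\tilde h'>0$ and $W=-\frac12(x-\theta)\cdot L(x-\theta)$. The vector $L(x-\theta)=u-\beta\one$ has zero sum. In the Euclidean norm, therefore,
\[
\dot W=-\sum_i(u_i-\beta)\big[\tilde h(u_i)-h(\beta)-\epsilon g(x_i)\big]
\le-a_0|u-\beta\one|^2+\epsilon\sqrt n\,|u-\beta\one| .
\]
Both $W$ and $|u-\beta\one|^2$ are positive definite quadratic forms in $x-\theta$ modulo $\one$. Hence $u$ and all differences $x_i-x_j$ stay bounded.

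\emph{The thresholds.} Any solution lies between two translates of any other by multiples of $2\pi\one$. So either all solutions are bounded or none is. An unbounded solution has $x(s)\gg x(0)+2\pi\one$ or $x(s)\ll x(0)-2\pi\one$ for some $s>0$. Iterating this inequality shows that all solutions tend to $+\infty$ in the first case and to $-\infty$ in the second.

Both conditions are open in $\omega$. By comparison, the first persists when $\omega$ increases and the second when it decreases. The functions $\theta+(\omega+h(\beta)\mp\epsilon)t\one$ are a subsolution and a supersolution. These facts give $\omega_\pm$, the bounds on them, and the bound on the frequency.

\emph{Bounded solutions.} Let $U'=\tilde h^{-1}(\epsilon g-\omega)$ and $E=-\frac12x\cdot Lx-2\pi m\cdot x+\sum_iU(x_i)$. Then
\[
\dot E=-\sum_i\big[u_i-U'(x_i)\big]\big[\tilde h(u_i)-\tilde h(U'(x_i))\big]\le0,
\]
with equality only at equilibria. By LaSalle's principle, bounded solutions approach the set of equilibria.

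\emph{Existence of the wave.} By reflection we may suppose that solutions tend to $+\infty$. Modulo $2\pi\one$, forward orbits are relatively compact, so there is a recurrent point $x$. For $r=0$ and $r=2\pi$, let $T_r\ge0$ be the least number such that $F_sx\ge x+r\one$ for all $s\ge T_r$.

We claim that $T_r>0$ implies $F_{T_r}x=x+r\one$. Otherwise $y=F_1x$ satisfies $F_{T_r}y\gg y+r\one$. Then $F_sy\ge y+r\one$ for all $s\ge T'$, with some $T'\in(0,T_r)$. This property of $y$ is closed, and it is preserved by the flow and by translations by $2\pi\one$. By recurrence it holds for $x$, contrary to the choice of $T_r$.

The orbit $X(t)=F_tx$ is unbounded, so the claim forces $T_0=0$. Thus $\dot X\ge0$. Also $T=T_{2\pi}$ is positive, so $X(t+T)=X(t)+2\pi\one$.

\emph{Stability.} The variational equation is cooperative and irreducible, so its fundamental matrices over positive times have positive entries. Its nonzero periodic solution $\dot X\ge0$ therefore satisfies $\dot X\gg0$. It is a positive eigenvector of the monodromy matrix with eigenvalue $1$. By the Perron-Frobenius theorem this eigenvalue is simple, and all other multipliers lie strictly inside the unit circle.

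\emph{Attraction.} For any solution $y$, let $a(t)=\min_iX_i^{-1}(y_i(t))-t$. This is the largest $a$ with $X(t+a)\le y(t)$. By comparison it is nondecreasing and bounded, so it has a limit $a_\infty$.

Let $y_*$ be a limit point of the bounded sequence $y(jT)-2\pi j\one$. Along the solution starting at $y_*$, the function $a$ is identically $a_\infty$. If $y_*\ne X(a_\infty)$, the strict comparison principle would make it increase. Hence $y_*=X(a_\infty)$, and $y(t)-X(t+a_\infty)\to0$. \qed

\section{The constant for sinusoidal coupling}
\label{app:const}

The quantities $\mu_\pm$ are proportional to $d$, so we set $d=1$. For $I=[-c,c]$ they are equal. On $[c,\pi/2]$ we have $B'(u)=(u-c)\sin u\ge0$, and therefore $b(\sin u-\sin c)=B(u)$. With $\alpha=\pi/2-c$ and $\delta=1-\cos\alpha\le1$,
\[
\delta\mu_+=\int_c^{\pi/2}B(u)\cos u\,du=\frac{\delta^2}{2}-\frac{\alpha^2-\sin^2\alpha}{4}.
\]
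The function $\alpha^2=4\arcsin^2\sqrt{\delta/2}$ is a power series in $\delta$ with nonnegative coefficients and first term $2\delta$. Comparison with its value at $\delta=1$ gives $\alpha^2\le2\delta+(\pi^2/4-2)\delta^2$. Also $\sin^2\alpha=2\delta-\delta^2$. Hence $\mu_+\ge(12-\pi^2)\delta/16$, and
\[
\epsilon_*\ge\frac{12-\pi^2}{16(2\pi+4)}\,\delta>\frac{1-\sin c}{80}.
\]

\section{The threshold on a circle}
\label{app:thr}

Put $K=\epsilon/d\le2/9$ and $\nu=\omega/d$. An equilibrium satisfies
\begin{equation}
\sin u_i=K\sin x_i-\nu .
\label{eq:equil}
\end{equation}

\subsection{The uniform upper bound}

Let $\omega=\omega_c$, so that $0\le\nu\le K$. The solution used in the proof of Theorem~\ref{thm:circle} accumulates at an equilibrium with $0\le\eta_i<2\pi$ and $|u_i|<\pi/2$. The weights
\[
\rho_i=\sin(\eta_i/2)+\sin(\eta_{i-1}/2)
\]
are nonnegative. They are not all zero, because $\sum_i\eta_i=2\pi k>0$. Write $\langle\cdot\rangle$ for the average over the circle with these weights, and put $q_i=\tan(u_i/4)$.

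The addition formulas give
\begin{align*}
\cos(\eta_{i-1}/2)-\cos(\eta_i/2)&=\rho_iq_i,\\
\sin(\eta_i/2)\,(\sin x_i+\sin x_{i+1})&=\cos(\eta_i/2)\,(\cos x_i-\cos x_{i+1}).
\end{align*}
Summing both identities around the circle, we obtain
\begin{equation}
\langle q\rangle=0,\qquad\langle\sin x\rangle=-\langle q\cos x\rangle .
\label{eq:ids}
\end{equation}

Write $q_i=\frac14\sin u_i+r_i$. Averaging Eq.~(\ref{eq:equil}) and using Eq.~(\ref{eq:ids}) gives $\nu=-K\langle q\cos x\rangle+4\langle r\rangle$. A second use of Eq.~(\ref{eq:equil}) turns this into the exact relation
\begin{equation}
\nu=-\frac{K^2}{8}\langle\sin2x\rangle+\frac{K\nu}{4}\langle\cos x\rangle+\langle(4-K\cos x)\,r\rangle .
\label{eq:exact}
\end{equation}

As a function of $\sigma=\sin u$, the remainder is $r=\tan(\frac14\arcsin\sigma)-\sigma/4$. This is an odd power series with nonnegative coefficients, beginning at order three. Since $|\sigma|\le K+\nu<1/2$,
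\[
|r|\le8\Big(\tan\frac{\pi}{24}-\frac18\Big)|\sigma|^3\le\frac{(K+\nu)^3}{18}.
\]
Eq.~(\ref{eq:exact}) gives $(1-K/4)\nu\le K^2/8+(4+K)(K+\nu)^3/18$. For $K\le2/9$ this implies
\[
\nu\le\frac{K^2}{8}+\frac{K^3}{30}+\frac{(K+\nu)^3}{4}.
\]
Inserting $\nu\le K$ on the right gives $\nu\le0.13K$. Inserting that bound gives $\nu\le K^2/8+2K^3/5$. The last expression is less than $K^2/4\le K/18$, which proves Eq.~(\ref{eq:thr}).

\subsection{Wavelength two}

For $k=n/2$, take $x_i=3\pi/4+\pi i-(-1)^i\xi$, so that $u_i=4(-1)^i\xi$. Eq.~(\ref{eq:equil}) becomes
\[
4\sin\xi\cos2\xi=\frac{K}{\sqrt2},\qquad \nu=\frac{K\sin\xi}{\sqrt2}.
\]
The first equation has a root in $(0,\pi/8)$, since its left side exceeds $1$ at $\pi/8$. The cell thus contains an equilibrium at $\nu=K^2/(8\cos2\xi)$. Hence $\omega_c\ge\epsilon^2/8d$.

\subsection{Wavelength three}

Let $k=n/3$; the case $k=2n/3$ follows by reflection. The function $\chi(x)=3x+\arcsin(K\sin x)$ is an increasing bijection of $\mathbb R$. For $a\in\mathbb R$ put $x_j(a)=\chi^{-1}(a+2\pi j)$. Then
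\[
x_{j+3}=x_j+2\pi,\qquad |3x_j-a-2\pi j|<\pi/14,\qquad \sin(a-3x_j)=K\sin x_j .
\]
It follows that three consecutive numbers $Z_j=e^{2\mathrm ix_j}$ are distinct roots of
\[
Z^3+Ke^{\mathrm ia}Z^2-Ke^{\mathrm ia}Z-e^{2\mathrm ia}=0 .
\]
Their product is $e^{2\mathrm ia}$, so $x_{j-1}+x_j+x_{j+1}-a-2\pi j$ is a multiple of $\pi$. Its modulus is less than $\pi/14$, so it vanishes. Therefore $u_j=a+2\pi j-3x_j=\arcsin(K\sin x_j)$, and $x(a)$ is an equilibrium at $\omega=0$ for every $a$.

Suppose that the cell contained an equilibrium $y$ for some $\omega>0$. Take the largest $a$ with $x(a)\le y$, and a node $j$ where equality holds. At that node $u_j(y)\ge u_j(x(a))$, so $\dot y_j\ge\omega>0$, a contradiction. Hence $\omega_c=0$.

\begin{thebibliography}{99}
\bibitem{CGK} M. Courtemanche, L. Glass and J. P. Keener, Instabilities of a propagating pulse in a ring of excitable media, Phys. Rev. Lett. \textbf{70}, 2182 (1993).
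\bibitem{Qian} Y. Qian, X. Huang, G. Hu and X. Liao, Structure and control of self-sustained target waves in excitable small-world networks, Phys. Rev. E \textbf{81}, 036101 (2010).
\bibitem{WL} S.-W. Wang and Y. Lan, Nonlinear waves on circle networks with excitable nodes, arXiv:1601.05152.
\bibitem{Mid} A. A. Middleton, Asymptotic uniqueness of the sliding state for charge-density waves, Phys. Rev. Lett. \textbf{68}, 670 (1992).
\bibitem{BM} C. Baesens and R. S. MacKay, Gradient dynamics of tilted Frenkel-Kontorova models, Nonlinearity \textbf{11}, 949 (1998).
\bibitem{Qin} W.-X. Qin, Existence and modulation of uniform sliding states in driven and overdamped particle chains, Commun. Math. Phys. \textbf{311}, 513 (2012).
\bibitem{Sli} S. Slijep\v{c}evi\'c, Stability of synchronization in dissipatively driven Frenkel-Kontorova models, arXiv:1411.0305.
\bibitem{BMQZ} C. Baesens, R. S. MacKay, W.-X. Qin and T. Zhou, Depinning transition of travelling waves for particle chains, Nonlinearity \textbf{36}, 878 (2023).
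\bibitem{Cop} S. N. Coppersmith, Phase slips and the instability of the Fukuyama-Lee-Rice model of charge-density waves, Phys. Rev. Lett. \textbf{65}, 1044 (1990).
\bibitem{DCJ} R. Delabays, T. Coletta and P. Jacquod, Multistability of phase-locking and topological winding numbers in locally coupled Kuramoto models on single-loop networks, arXiv:1512.04266.
\bibitem{JHSB} S. Jafarpour, E. Y. Huang, K. D. Smith and F. Bullo, Flow and elastic networks on the $n$-torus: geometry, analysis, and computation, SIAM Rev. \textbf{64}, 59 (2022).
\bibitem{DB} R. Delabays and F. Bullo, Semicontraction and synchronization of Kuramoto-Sakaguchi oscillator networks, arXiv:2303.10127.
\bibitem{Gro} P. Groisman, The tentacles landscape: geometric properties of high-dimensional basins of attraction, arXiv:2604.20541.
\bibitem{ZL} J. Zhou and M. Levi, Arnold tongues in area-preserving maps, arXiv:2206.10040.
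\bibitem{Biggs} N. L. Biggs, Chip-firing and the critical group of a graph, J. Algebraic Combin. \textbf{9}, 25 (1999).
\bibitem{Shk} M. Shkolnikov, Algebraic limits of sandpiles, arXiv:2506.09912.
\bibitem{Smith} H. L. Smith, \emph{Monotone Dynamical Systems} (American Mathematical Society, 1995), Chapters 3 and 4.
\bibitem{BC} Ph. B\'enilan and M. G. Crandall, Regularizing effects of homogeneous evolution equations, in \emph{Contributions to Analysis and Geometry} (Johns Hopkins University Press, 1981), p.~23.
\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, Bull. Amer. Math. Soc. \textbf{27}, 1 (1992).
\bibitem{KNV} A. Kiselev, F. Nazarov and A. Volberg, Global well-posedness for the critical 2D dissipative quasi-geostrophic equation, Invent. Math. \textbf{167}, 445 (2007).
\end{thebibliography}

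\end{document}
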